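# The SQG equation with derivatives of space-time white noise: sharp thresholds for existence and non-uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofmanová, Luo, Zhu and Zhu constructed infinitely many probabilistically strong solutions, and infinitely many ergodic stationary solutions, of the surface quasi-geostrophic equation with dissipation of order $\gamma<3/2$, forced by $\alpha<1/4$ derivatives of space-time white noise. Their initial data lie in $C^\eta$, $\eta>1/2$. We find the exact range of this theorem in their solution class. For positive viscosity it holds if and only if $\gamma<2$ and $\alpha<\max\{1/4,(\gamma-1)/2\}$, and then for every initial datum the class allows. At or above this threshold for $\alpha$ there is no solution on any time interval. Below it, solutions are unique when $\gamma\ge2$. Our stationary solutions are probabilistically strong and mixing. We also prove both conclusions for **all** $\alpha$ and $\gamma$ in a larger class, in which the nonlinearity is an absolutely convergent Fourier series.

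## 1. Introduction

On $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ we consider
$$
\partial_t\theta+u\cdot\nabla\theta+\nu\Lambda^\gamma\theta=\Lambda^\alpha\partial_tB,\qquad u=\nabla^\perp\Lambda^{-1}\theta,\qquad \Lambda=(-\Delta)^{1/2}.\tag{1}
$$
Here $\nu,\gamma\ge0$, $\alpha\in\mathbb R$, $\theta$ is real with mean zero, and $B$ is a cylindrical Wiener process on mean-zero $L^2$. We normalise the measure of $\mathbb T^2$ to one. A positive constant in front of the noise affects none of the arguments.

### 1.1 Previous results

To my knowledge, the best result on global existence and non-uniqueness for (1) is the following.

**Theorem ([HLZZ, Theorem 1.2]).** *Let $\nu\ge0$, $\gamma\in[0,3/2)$ and $\alpha\in[0,1/4)$. For every $\theta_0\in C^\eta$, $\eta>1/2$, there are infinitely many non-Gaussian probabilistically strong solutions in $L^2_{\rm loc}\dot H^{-1/2}\cap C_tB^{-1}_{\infty,1}$. There are also infinitely many non-Gaussian ergodic stationary solutions.*

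The restriction $\gamma<3/2$ also appears for time-independent noise [HZZ], for general noises with a regular stochastic convolution [BLW], and in the unforced constructions [BSV, CKL].

Other results concern different questions or solution concepts. Forstner and Saal [FS] construct local solutions for $\alpha=0$, $\gamma>4/3$. For $\alpha=\gamma/2$, energy solutions are built from the Gaussian invariant measure (see [HLZZ, §1.1]). Gismondi and Radu [GR] construct deterministic steady solutions below $\dot H^{-1/2}$ for $\gamma\le2$. Bruè, Jin and Nguyen [BJN] prove non-uniqueness in $C_tL^{4/3+}$ for the unforced inviscid equation.

### 1.2 Solutions

Write $f=\sum_kf_ke^{ik\cdot x}$. Let $\Delta_j$, $j\ge0$, be Littlewood–Paley blocks with symbols $\varphi(2^{-j}k)$ summing to one for $k\neq0$. Here $\varphi\ge0$ is smooth, radial and supported in $\{1/2<|k|<2\}$. For mean-zero distributions put
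$$
\|f\|_{H^r}^2=\sum_{k\ne0}|k|^{2r}|f_k|^2,\qquad H=H^{-1/2},\qquad \|f\|_{E_s}=\sum_j2^{-js}\|\Delta_jf\|_{L^\infty}.
$$
Thus $E_s=B^{-s}_{\infty,1}\subset H^{-s}$.

For smooth $\theta$, symmetrising the Fourier series gives $u\cdot\nabla\theta=N(\theta):=N(\theta,\theta)$, where
$$
N(f,g)_k=\sum_{p+q=k}m(p,q)f_pg_q,\qquad m(p,q)=\frac{p^\perp\cdot q}{2|p||q|}\,(|p|-|q|).\tag{2}
$$
Since $|p^\perp\cdot q|\le|k|\min(|p|,|q|)$ and $\big||p|-|q|\big|\le|k|$, we have
$$
\sum_{p+q=k}|m(p,q)f_pg_q|\le\tfrac12|k|^2\|f\|_H\|g\|_H.\tag{3}
$$
So (2) defines $N$ on $H$. By continuity it agrees with the commutator formulation of [HLZZ].

A *solution of class $\mathcal C_s$* on an interval $I$ is a path $\theta\in L^2_{\rm loc}(I;H)\cap C(I;E_s)$ such that, as distributions in $x$,
$$
\theta(t)-\theta(r)+\int_r^t\big(N(\theta)+\nu\Lambda^\gamma\theta\big)=\Lambda^\alpha\big(B(t)-B(r)\big),\qquad r,t\in I.\tag{4}
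$$
**The class in [HLZZ, Definition 1.1] is $\mathcal C_1$.**

A random solution is *strong* if it is adapted to the completed filtration generated by the increments of $B$ and by the initial datum, if there is one. A solution on $\mathbb R$ is *stationary* if the law of $(\theta,B)$ is invariant under the shifts
$$(\theta,B)\mapsto(\theta(\cdot+r),\mathsf S_rB),\qquad \mathsf S_rB=B(\cdot+r)-B(r).$$
It is *mixing* if this flow is mixing. Mixing implies ergodicity.

### 1.3 New results

Consider the following two statements.

**(P1)** For every $E_s$-valued random variable $\theta_0$ independent of $B$, there is a continuum of strong solutions on $[0,\infty)$ with $\theta(0)=\theta_0$. Their laws are pairwise distinct and non-Gaussian.

**(P2)** There is a continuum of strong, stationary, mixing solutions. Their laws are pairwise distinct and non-Gaussian.

No moment assumption is made in (P1). Set
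$$
\sigma=\begin{cases}\max\{3/2,\gamma\},&\nu>0,\\ 3/2,&\nu=0,\end{cases}\qquad\qquad \alpha_c=\frac{\sigma-1}{2}.
$$

**Theorem 1.** *Let $\nu,\gamma\ge0$, $\alpha\in\mathbb R$ and $1/2<s<2$.*

**(a)** *If $\alpha<\alpha_c$ and $\sigma<1+s$, then (P1) and (P2) hold in the class $\mathcal C_s$.*

**(b)** *If $\alpha<\alpha_c$ and $\sigma\ge1+s$, the following holds almost surely. Every $\theta_0\in E_s$ is the initial value of a solution of class $\mathcal C_s$ on some interval $[0,T]$, $T>0$. Any two solutions of class $\mathcal C_s$ with the same initial value agree as long as both exist.*

**(c)** *If $\alpha\ge\alpha_c$, then almost surely there is no nonempty open interval $J$ on which (1) has a distributional solution in $L^2(J;H)$.*

Parts (b) and (c) do not assume adaptedness. For $s=1$ and $\nu>0$ the theorem reads as follows.

| | $\gamma<2$ | $\gamma\ge2$ |
|---|---|---|
| $\alpha<\max\{\frac14,\frac{\gamma-1}2\}$ | (P1) and (P2) | local existence and uniqueness |
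| $\alpha\ge\max\{\frac14,\frac{\gamma-1}2\}$ | no solution | no solution |

Thus the hypotheses of [HLZZ] on $\gamma$, $\alpha$ and $\theta_0$ are all replaced by optimal ones, with the endpoints decided. Taking $s$ near $2$ gives non-uniqueness in $L^2_{\rm loc}H$ for every $\gamma<3$ and $\alpha<\alpha_c$. For the ordinary Laplacian and $\alpha<1/2$, solutions are unique in $\mathcal C_1$ and non-unique in $\mathcal C_{1+\varepsilon}$.

By (c), rougher noise requires leaving $L^2_tH$. Put
$$
[f,g]_L=\sum_{p+q\ne0}|p+q|^{-L}\,|m(p,q)f_pg_q|.
$$
Call $\theta\in C(I;E_s)$ an *absolutely convergent solution* if $[\theta,\theta]_L\in L^1_{\rm loc}(I)$ for some $L$, and (4) holds with $N$ given by (2).

By (3), this extends the previous notion. No renormalisation is involved. Indeed, for every spatial mollifier $\varrho_\varepsilon$, dominated convergence shows that the classical products $N(\varrho_\varepsilon*\theta)$ tend to $N(\theta)$ in $L^1_{\rm loc}H^{-L}$.

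**Theorem 2.** *For all $\nu,\gamma\ge0$, all $\alpha\in\mathbb R$ and all $1/2<s<2$, (P1) and (P2) hold for absolutely convergent solutions in $C_tE_s$.*

The condition $s>1/2$ is optimal when $\alpha\ge\alpha_c$, by Theorem 1(c) and $E_{1/2}\subset H$.

I do not claim global existence in Theorem 1(b). Nor do I claim the additional regularity and moment bounds that [HLZZ] obtains in its smaller parameter range.

### 1.4 Method and credit

We accumulate the error over a short time interval and cancel it immediately afterwards by a much shorter high-frequency pulse. This is automatically adapted. For stationary solutions, the pulse times are read off from the noise.

Temporal concentration and temporal correctors are due to Cheskidov and Luo [CL]. Errors averaged over short intervals also appear in [BJN]. The waves are those of [BSV, CKL], and the double-divergence estimate is essentially due to Isett and Ma [IM]. The auxiliary dissipation in the linear equation comes from [HLZZ]. Theorem 2 uses a device in the spirit of Christ [C], and related solution concepts appear in [ABGN, GR]. The local theory uses Kato's method.

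## 2. Preliminaries

### 2.1 The nonlinearity

Let $\mathrm{Sym}_0$ be the space of real symmetric trace-free $2\times2$ matrices. Put $\mathcal DR=-\operatorname{div}\operatorname{div}R$, so that $(\mathcal DR)_k=k\cdot R_kk$. Define
$$
Y=\mathcal D\,L^1(\mathbb T^2;\mathrm{Sym}_0),\qquad \|f\|_Y=\inf\{\|R\|_{L^1}:\mathcal DR=f\}.
$$
This is a separable Banach space in which mean-zero trigonometric polynomials are dense. We use two $\mathrm{Sym}_0$-valued functions:
$$
\Gamma(k)=\frac{2k\otimes k-|k|^2\mathrm{Id}}{|k|^4},\qquad Q(\xi)=\tfrac12(\xi\otimes\xi^\perp+\xi^\perp\otimes\xi).
$$
Since $k\cdot\Gamma(k)k=1$, choosing $R_k=\Gamma(k)f_k$ gives
$$
\|f\|_Y\lesssim\|f\|_{H^{-2}}.\tag{5}
$$
For $k=p+q$ we have $k\cdot(p-q)=|p|^2-|q|^2$ and $k\cdot(p-q)^\perp=2p^\perp\cdot q$. Hence
$$
m(p,q)=k\cdot M(p,q)k,\qquad M(p,q)=\frac{Q(p-q)}{4|p||q|(|p|+|q|)}.\tag{6}
$$

**Lemma 3.** *There is a bilinear map $\mathcal R:H\times H\to L^1(\mathbb T^2;\mathrm{Sym}_0)$ with $N=\mathcal D\mathcal R$ and*
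$$
\|\mathcal R(f,g)\|_{L^1}\lesssim\|f\|_H\|g\|_H,\quad
\|\mathcal R(f,g)\|_{L^2}\lesssim\|f\|_{E_{1/2}}\|g\|_H,\quad
\|\mathcal R(f,g)\|_{L^\infty}\lesssim\|f\|_{E_{1/2}}\|g\|_{E_{1/2}}.
$$
*In particular, $\|N(f,g)\|_Y\lesssim\|f\|_H\|g\|_H$.*

*Proof.* Define $\mathcal R_{ij}$ by applying to $(\Delta_if,\Delta_jg)$ the bilinear multiplier with symbol $M(p,q)$ if $|i-j|\le4$, and with symbol $m(p,q)\Gamma(p+q)$ otherwise. Then $\mathcal D\mathcal R_{ij}=N(\Delta_if,\Delta_jg)$.

Write $p=2^ip'$ and $q=2^jq'$. Multiply the symbol by smooth cutoffs in $p'$ and $q'$ that are supported in $\{1/4<|\cdot|<4\}$ and equal one on $\operatorname{supp}\varphi$. As a function of $(p',q')$, the result is $O(2^{-\max(i,j)})$ in every $C^n$. For $|i-j|\le4$ this follows from homogeneity. For $j\ge i+5$ and $\delta=2^{i-j}$, it follows from
$$
m(p,q)\Gamma(p+q)=2^{-j-1}(p'^\perp\cdot q')\Big(\frac{\delta}{|q'|}-\frac1{|p'|}\Big)\Gamma(\delta p'+q'),\qquad|\delta p'+q'|\ge\tfrac18 .
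$$
The case $i\ge j+5$ is symmetric.

The kernel of the multiplier therefore has $L^1(\mathbb R^4)$ norm $O(2^{-\max(i,j)})$. For $1/r=1/r_1+1/r_2$, Hölder's inequality gives
$$
\|\mathcal R_{ij}\|_{L^r}\lesssim2^{-|i-j|/2}\big(2^{-i/2}\|\Delta_if\|_{L^{r_1}}\big)\big(2^{-j/2}\|\Delta_jg\|_{L^{r_2}}\big).
$$
Set $\mathcal R=\sum_{i,j}\mathcal R_{ij}$ and apply Young's inequality for sequences. ∎

### 2.2 Waves

Let $\Xi=\{(5,0),(3,4),(0,5),(-4,3)\}$. The matrices $Q(5,0)$ and $Q(3,4)$ form a basis of $\mathrm{Sym}_0$. The other two directions give their negatives.

A *wave* is a family, indexed by large integers $\lambda$, of the form
$$
W_\lambda=(125\lambda)^{1/2}\sum_{\xi\in\Xi}a_\xi(x)\big(e^{i\lambda\xi\cdot x}+e^{-i\lambda\xi\cdot x}\big),
$$
where the $a_\xi$ are fixed real trigonometric polynomials of arbitrary mean. As $\lambda\to\infty$,
$$
\|W_\lambda\|_{E_r}+\|W_\lambda\|_{H^{-r}}=O(\lambda^{1/2-r})\quad(r\in\mathbb R),\qquad \|W_\lambda\|_H^2\to50\sum_\xi\|a_\xi\|_{L^2}^2.\tag{7}
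$$

The sum (2) for $N(W_\lambda)$ involves a bounded number of pairs $(p,q)$. Call a pair *resonant* if $p=\pm\lambda\xi+p'$ and $q=\mp\lambda\xi+q'$, with $p',q'$ frequencies of $a_\xi$. For such a pair, (6) gives
$$
125\lambda\,m(p,q)\to\tfrac12\,k\cdot Q(\xi)k,\qquad k=p'+q'.\tag{8}
$$
Every other pair has $|p+q|\simeq\lambda$. It also has $m(p,q)=O(1)$ by (2), since $|p|$ and $|q|$ both equal $5\lambda+O(1)$. These pairs contribute $O(\lambda^{-1})$ in $H^{-2}$. Summing (8) over both signs, we get
$$
N(W_\lambda)\to\mathcal D\sum_\xi a_\xi^2\,Q(\xi)\quad\text{in }H^{-2}.\tag{9}
$$

**Lemma 4.** *There is an absolute constant $C_0$ such that, for every $f\in Y$ and $\delta>0$, some wave satisfies*
$$
\limsup_{\lambda\to\infty}\|N(W_\lambda)+f\|_Y<\delta,\qquad\limsup_{\lambda\to\infty}\|W_\lambda\|_H^2\le C_0\|f\|_Y .
$$

*Proof.* Write $-f=\mathcal DR$ with $\|R\|_{L^1}\le2\|f\|_Y$. Splitting the two coordinates of $R$ into positive and negative parts gives $R=\sum_\xi r_\xi Q(\xi)$, with $r_\xi\ge0$ and $\sum_\xi\|r_\xi\|_{L^1}\lesssim\|f\|_Y$.

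Let $a_\xi$ be a Fourier partial sum of $\sqrt{r_\xi}$. Then $\|a_\xi\|_{L^2}^2\le\|r_\xi\|_{L^1}$, and $a_\xi^2$ can be made arbitrarily close to $r_\xi$ in $L^1$. Apply (5), (7) and (9). ∎

### 2.3 Linear estimates

We use the standard bound, valid for $r>0$,
$$
\|e^{-t\Lambda^r}\Delta_jf\|_{L^\infty}\lesssim e^{-c_rt2^{jr}}\|\Delta_jf\|_{L^\infty},\qquad c_r>0.\tag{10}
$$
It implies that $e^{-t\Lambda^r}$ is strongly continuous on each $E_s$.

**Lemma 5.** *Let $I=[0,\infty)$ or $\mathbb R$. Let $\mathcal A$ be a radial Fourier multiplier with symbol $\simeq|k|^\rho$, where $\rho>\max\{0,2\alpha+1\}$. Then*
$$
z(t)=\int_{I\cap(-\infty,t]}e^{-(t-r)\mathcal A}\Lambda^\alpha\,dB(r)
$$
*satisfies $\sup_t\mathbb E\|z(t)\|_H^2<\infty$, and $z\in C(I;E_{1/2})$ almost surely.*

*Proof.* The first claim follows from $\mathbb E|z_k(t)|^2\lesssim|k|^{2\alpha-\rho}$. For $\delta\in(0,1)$, the Itô isometry gives
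$$
\mathbb E|\Delta_j(z(t)-z(r))(x)|^2\lesssim2^{j(2+2\alpha-\rho+\rho\delta)}|t-r|^\delta .
$$
For small $\delta$ we have $2+2\alpha-\rho+\rho\delta<1$. Gaussian moment bounds and Bernstein's inequality $\|\Delta_jf\|_{L^\infty}\lesssim2^{2j/n}\|\Delta_jf\|_{L^n}$ then give, for large $n$,
$$\mathbb E\|z(t)-z(r)\|_{E_{1/2}}^n\lesssim|t-r|^{n\delta/2}.$$
Likewise $\mathbb E\|z(t)\|^n_{E_{1/2}}<\infty$. Apply Kolmogorov's criterion. ∎

## 3. Proof of Theorem 1(a)

### 3.1 Subsolutions and clocks

We treat two cases together.

* **Case (I):** $I=[0,\infty)$, with initial datum $\theta_0$.
* **Case (S):** $I=\mathbb R$, on the canonical space of the two-sided process $B$. There is no initial condition, and the symbol $\theta_0$ is read as $0$ in the formulas below.

A process is *admissible* if it is progressively measurable for the filtration of §1.2. In case (S) we also require $X(\cdot,\mathsf S_rB)=X(\cdot+r,B)$ almost surely, for each $r$. On $\Omega\times I$ define the finite measure
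$$
d\mu=(1+\|\theta_0\|_{E_s})^{-2}e^{-|t|}\,d\mathbb P\,dt .
$$

A *subsolution* is an admissible pair $(\theta,F)\in L^2(\mu;H)\times L^1(\mu;Y)$ such that, almost surely, $\theta\in C(I;E_s)$ and
$$
\partial_t\theta+N(\theta)+\nu\Lambda^\gamma\theta=F+\Lambda^\alpha\partial_tB
$$
in the integrated sense of (4). In case (I) we also require $\theta(0)=\theta_0$. On the $\mu$-null set where an argument of $N$ is not in $H$, we set $N=0$.

For $h\in(0,1)$ we need an increasing sequence of *ticks* $T_i$ that partitions $I$ and has three properties:

1. $0<T_i-T_{i-1}\le h$.
2. Every half-open interval of length $h$ contains at most two ticks.
3. The set of ticks up to time $t$ is determined by the noise up to time $t$. In case (S), replacing $B$ by $\mathsf S_rB$ translates the set of ticks by $-r$.

In case (I), take $T_i=ih$ for $i\ge0$. Sums over $i$ then run over $i\ge1$.

For case (S), put $\ell(f)=\int f\cos x_1\,dx$ and $b=\ell(B)$. Call $t$ a *marker* if $b|_{[t-2,t]}$ has a strict global maximum at $t-1$. This depends only on increments before time $t$. Distinct markers are more than one unit apart.

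If $b|_{[3n,3n+3]}$ attains its unique maximum in $(3n+1,3n+2)$, there is a marker in $(3n+2,3n+3)$. These events are independent and have the same positive probability. So the markers are almost surely unbounded in both directions.

From each marker $t$, place ticks at $t,t+h,t+2h,\dots$, stopping before the next marker. Properties 1–3 follow. The processes defined below do not depend on how the ticks are numbered.

### 3.2 The iteration step

**Proposition 6.** *Assume $\sigma<1+s$. There is an absolute constant $C_1$ such that, for every subsolution $(\theta,F)$ and every $\varepsilon>0$, some subsolution $(\theta',F')$ satisfies*
$$
\sup_{t\in I}\|\theta'(t)-\theta(t)\|_{E_s}\le\varepsilon\ \text{ a.s.},\qquad\|F'\|_{L^1(\mu;Y)}\le\varepsilon,\tag{11}
$$
$$
\|\theta'-\theta\|_{L^2(\mu;H)}^2\le C_1\|F\|_{L^1(\mu;Y)}+\varepsilon.\tag{12}
$$

*Proof.* We choose deterministic parameters $\eta,h\in(0,1)$ and $\lambda$, in that order. Constants in $\lesssim$ are absolute. Constants in $O(\cdot)$ are deterministic and independent of $\lambda$.

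**Step 1: a finite-dimensional error.** Take a sequence of trigonometric polynomials that is dense in $Y$ and starts with $0$. Let $G$ be the first nearest point to $F$ among its first $n$ terms. Then $G$ is admissible. By dominated convergence we can fix $n$ so that
$$\|F-G\|_{L^1(\mu;Y)}\le\eta.$$
The process $G$ takes values in a fixed finite-dimensional space $V$ of trigonometric polynomials, and $\|G\|_Y\le K$ for a constant $K$.

**Step 2: concentration in time.** Fix a real $g\in C_c^\infty(0,1)$ with $\int g^2=1$. For $0<\tau\le h$ put
$$
f_i=\int_{T_{i-1}}^{T_i}G\,dt,\qquad g_i(t)=\tau^{-1/2}g\Big(\frac{t-T_i}\tau\Big).
$$
At most two of the $g_i$ are nonzero at any time. With $T(t)$ the last tick not exceeding $t$, define
$$
c(t)=-\int_{T(t)}^tG\,dr-\sum_{T_i\le t}f_i\int_t^\infty g_i^2\,dr .
$$
This process is admissible and $V$-valued. The jumps of its two terms cancel at each tick. So it is locally absolutely continuous, with
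$$
\partial_tc=\sum_ig_i^2f_i-G,\qquad\|c\|_Y\le3Kh .
$$
Since $V$ is finite-dimensional, we can fix $h$ so small that
$$
\|c\|_{E_s}+\|c\|_H+\nu\|\Lambda^\gamma c\|_Y\le\eta\tag{13}
$$
uniformly in $t$, $\omega$ and $\tau\le h$.

**Step 3: the pulses.** All $f_i$ lie in the compact set $\mathcal K=\{f\in V:\|f\|_Y\le Kh\}$. Apply Lemma 4 to each point of a finite $\eta h$-net of $\mathcal K$. This gives a Borel assignment $f\mapsto W_\lambda[f]$, using only finitely many waves, such that for all large $\lambda$ and all $f\in\mathcal K$,
$$
\|N(W_\lambda[f])+f\|_Y\le2\eta h,\qquad\|W_\lambda[f]\|_H^2\le C_0(\|f\|_Y+2\eta h).\tag{14}
$$
Choose $\kappa$ with
$$2\sigma-3<\kappa<2s-1 .$$
Then $0<\kappa<3$. Set
$$
\tau=\lambda^{-\kappa},\qquad W_i=W_\lambda[f_i],\qquad w=\sum_ig_iW_i,\qquad\theta'=\theta+c+w.
$$
The process $w$ is admissible, because $f_i$ is known at time $T_i$ and $g_i$ vanishes before then. In case (I), $c(0)=w(0)=0$.

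Expanding the equation shows that $\theta'$ has the admissible error
$$
\begin{aligned}
F'={}&(F-G)+\sum_ig_i^2\big(f_i+N(W_i)\big)+\big(\nu\Lambda^\gamma c+N(2\theta+c,c)\big)\\
&+\big(\partial_tw+\nu\Lambda^\gamma w\big)+\Big(2N(\theta+c,w)+\sum_{i\ne j}g_ig_jN(W_i,W_j)\Big).
\end{aligned}\tag{15}
$$

**Step 4: estimates.** Properties 1 and 2 of the ticks give
$$
\sum_ie^{-|T_i|}\lesssim h^{-1},\qquad\sum_ie^{-|T_i|}\|f_i\|_Y\lesssim\int_Ie^{-|t|}\|G\|_Y\,dt .
$$
Since $\int e^{-|t|}g_i^2\,dt\lesssim e^{-|T_i|}$, (14) yields
$$
\|w\|_{L^2(\mu;H)}^2\le2\int\sum_ig_i^2\|W_i\|_H^2\,d\mu\lesssim\|F\|_{L^1(\mu;Y)}+\eta .\tag{16}
$$
In the same way, the second term of (15) has $L^1(\mu;Y)$ norm $\lesssim\eta$. By (13) and Lemma 3, the whole first line of (15) has norm $\lesssim\eta(1+\|\theta\|_{L^2(\mu;H)})$.

Next, $\|g_i\|_{L^\infty}+\|g_i'\|_{L^1}\lesssim\tau^{-1/2}$ and $\|g_i\|_{L^1}\lesssim\tau^{1/2}$. By (5) and (7),
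$$
\begin{aligned}
\sup_t\|w\|_{E_s}&=O(\lambda^{(\kappa+1)/2-s}),\\
\|\partial_tw\|_{L^1(\mu;Y)}&=O(\lambda^{(\kappa-3)/2}),\\
\nu\|\Lambda^\gamma w\|_{L^1(\mu;Y)}&=O(\lambda^{\sigma-(3+\kappa)/2}).
\end{aligned}\tag{17}
$$
All three exponents are negative.

Finally, we claim that
$$
\int\Big(\|\theta+c\|_H\|w\|_H+\sum_{i\ne j}|g_ig_j|\,\|W_i\|_H\|W_j\|_H\Big)d\mu\to0\qquad(\lambda\to\infty).\tag{18}
$$
To prove this we use only $\sup_i\|W_i\|_H=O(1)$, which follows from (7). It implies $\|w\|_{L^2(\mu;H)}=O(1)$.

The process $w$ is supported in $U=\{(\omega,t):t\in\bigcup_i[T_i,T_i+\tau]\}$, and $\mu(U)\lesssim\tau/h\to0$. By Cauchy–Schwarz, the first part of (18) is at most
$$O(1)\,\big\|\mathbf 1_U(\|\theta\|_H+1)\big\|_{L^2(\mu)}\to0.$$
Only consecutive pulses can overlap. So the second part is at most
$$
O(1)\;\mathbb E\sum_ie^{-|T_i|}\mathbf 1_{\{T_{i+1}-T_i<\tau\}},
$$
which tends to zero by dominated convergence. This proves (18).

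By (17), (18) and Lemma 3, the second line of (15) tends to zero in $L^1(\mu;Y)$. Choosing $\eta$ small and then $\lambda$ large gives (11) and (12). ∎

**Corollary 7.** *Assume $\sigma<1+s$. For every subsolution $(\bar\theta,\bar F)$ there is an admissible solution $\theta$ of class $\mathcal C_s$ with $\sup_t\|\theta-\bar\theta\|_{E_s}\le1$ almost surely. In case (I), $\theta(0)=\theta_0$.*

*Proof.* Apply Proposition 6 successively with $\varepsilon=4^{-n}$, $n\ge1$, obtaining $(\theta^{(n)},F^{(n)})$. By (11), $\theta^{(n)}$ converges in $E_s$, uniformly in time, to a continuous admissible process $\theta$. By (12), it also converges in $L^2(\mu;H)$.

Hence $N(\theta^{(n)})\to N(\theta)$ and $F^{(n)}\to0$ in $L^1(\mu;Y)$. Along a subsequence, both convergences hold almost surely in $L^1_{\rm loc}(I;Y)$. Passing to the limit gives (4). ∎

### 3.3 The initial subsolution

Let $z$ be the process of Lemma 5 with $\mathcal A=\nu\Lambda^\gamma+\Lambda^{3/2}$. The lemma applies with $\rho=\sigma$, because $\alpha<\alpha_c$ means $\sigma>2\alpha+1$.

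Put $y(t)=(1-t)_+e^{-t\Lambda^3}\theta_0$ in case (I), and $y=0$ in case (S). For a parameter $A>0$ define
$$
X(t)=\int_{I\cap(-\infty,t]}e^{r-t}\ell(z(r))\,dr,\qquad\bar\theta=z+y+2AX^2\cos x_1 .
$$
Then $\bar\theta$ is admissible and continuous in $E_s$, and $\bar\theta(0)=\theta_0$ in case (I). Its error is
$$
\bar F=N(\bar\theta)-\Lambda^{3/2}z+(\partial_t+\nu\Lambda^\gamma)\big(y+2AX^2\cos x_1\big).\tag{19}
$$

We check integrability. The Gaussian processes $X$ and $X'=\ell(z)-X$ have bounded variances. By (5), $\|\Lambda^{3/2}z\|_Y\lesssim\|z\|_H$. Moreover,
$$
\int_0^\infty\|e^{-t\Lambda^3}\theta_0\|_H^2\,dt=\tfrac12\|\theta_0\|_{H^{-2}}^2\lesssim\|\theta_0\|^2_{E_s},\qquad\|\Lambda^3e^{-t\Lambda^3}\theta_0\|_{H^{-2}}\lesssim t^{-(1+s)/3}\|\theta_0\|_{E_s}.
$$
The last bound is integrable on $(0,1)$ because $s<2$. It controls both $\partial_ty$ and $\nu\Lambda^\gamma y$, because $\sigma<3$. With Lemma 3 and the weight in $\mu$, this shows that $(\bar\theta,\bar F)$ is a subsolution.

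### 3.4 Distinct laws and mixing

Let $\theta^A$ be the solution given by Corollary 7. Since $y(1)=0$,
$$
\ell(\theta^A(1))=AX(1)^2+\ell(z(1))+\text{a bounded random variable}.
$$
The variable $X(1)$ is a centred Gaussian whose variance $v>0$ does not depend on $A$. The last two terms have all exponential moments. Hölder's inequality, used in both directions, gives
$$
\sup\big\{r>0:\mathbb E\,e^{r\ell(\theta^A(1))}<\infty\big\}=\frac1{2Av}.
$$
For a Gaussian variable this supremum is infinite. So the laws of the $\theta^A$, $A>0$, are non-Gaussian and pairwise distinct. This proves (P1).

In case (S), the measurable map $B\mapsto(\theta^A,B)$ commutes almost surely with each shift. The Wiener shift is measure preserving and mixing, since $B$ has stationary independent increments. Both properties pass to the image law. This proves (P2). ∎

## 4. Proof of Theorem 1(b)

Here $\sigma\ge1+s>3/2$, so $\nu>0$ and $\gamma=\sigma\ge1+s$. Apply Lemma 5 with $\mathcal A=\nu\Lambda^\gamma$. Fix a realisation for which $z\in C([0,\infty);E_{1/2})$ solves the linear equation. The rest of the proof is deterministic. It does not use $z(0)=0$, so it applies from any starting time.

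### 4.1 A local mild solution

Put $P_t=e^{-t\nu\Lambda^\gamma}$ and
$$
\beta=\frac{s-1/2}{1+s}\in\Big(0,\frac12\Big),\qquad\text{so that}\qquad 1-\beta=\frac{3/2}{1+s},\quad1-2\beta=\frac{2-s}{1+s}.
$$
Let $K_T$ be the space of continuous $f:(0,T]\to E_{1/2}$ with finite norm
$$
\|f\|_{K_T}=\sup_{0<t\le T}t^\beta\|f(t)\|_{E_{1/2}}+\|f\|_{L^{1/\beta}(0,T;E_{1/2})}.
$$
Use (10) with $2^{j\gamma}\ge2^{j(1+s)}$ and sum over $j$. This gives
$$
\|P_\cdot f\|_{K_T}\lesssim\|f\|_{E_s},\qquad
\|P_t\mathcal DR\|_{E_{1/2}}\lesssim t^{\beta-1}\|R\|_{L^\infty},\qquad
\|P_t\mathcal DR\|_{E_s}\lesssim t^{2\beta-1}\|R\|_{L^\infty}.
$$
By density of trigonometric polynomials in $E_s$, $\|P_\cdot f\|_{K_T}\to0$ as $T\to0$. Also $\|z\|_{K_T}\to0$.

Let $\mathcal I(f,g)(t)=\int_0^tP_{t-r}N(f,g)(r)\,dr$. By the $L^\infty$ bound in Lemma 3,
$$
\|\mathcal I(f,g)\|_{K_T}+\sup_{t\le T}\|\mathcal I(f,g)(t)\|_{E_s}\lesssim\|f\|_{K_T}\|g\|_{K_T},\tag{20}
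$$
uniformly in $T$. For the two suprema, use
$$\int_0^t(t-r)^{\beta-1}r^{-2\beta}dr=Ct^{-\beta},\qquad\int_0^t(t-r)^{2\beta-1}r^{-2\beta}dr=C'.$$
For the $L^{1/\beta}$ norm, use the Hardy–Littlewood–Sobolev inequality: convolution with $|t|^{\beta-1}$ maps $L^{1/(2\beta)}(\mathbb R)$ to $L^{1/\beta}(\mathbb R)$.

For small $T$, the contraction principle gives a solution $\bar\theta\in K_T$ of
$$
\bar\theta=\theta_{\rm lin}-\mathcal I(\bar\theta,\bar\theta),\qquad\theta_{\rm lin}(t)=z(t)+P_t(\theta_0-z(0)).
$$
It satisfies $\|\bar\theta\|_{K_t}\le2\|\theta_{\rm lin}\|_{K_t}\to0$ as $t\to0$. By (20), $\bar\theta(t)\to\theta_0$ in $E_s$. Since $1/\beta>2$ and $E_{1/2}\subset H\cap E_s$, the path $\bar\theta$ is a solution of class $\mathcal C_s$.

### 4.2 Every solution equals the mild one

Let $\theta$ be any solution of class $\mathcal C_s$ with datum $\theta_0$, and put $w=\theta-\bar\theta$. Then $w(0)=0$ and
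$$
\partial_tw+\nu\Lambda^\gamma w=-\mathcal D\big(\mathcal R(w,w)+2\mathcal R(\bar\theta,w)\big).
$$
The Fourier coefficients of $w$ are absolutely continuous. We may therefore test with $\psi_n=\Lambda^{-2-s}\sum_{j\le n}\Delta_jw$. Uniformly in $n$,
$$
\|\nabla^2\psi_n\|_{L^\infty}\lesssim\|w\|_{E_s},\qquad\|\nabla^2\psi_n\|_{L^2}\lesssim\|w\|_{H^{-s}}.
$$
Put $\mathcal E(t)=\|w(t)\|^2_{H^{-1-s/2}}$, which is continuous because $s<2$. Apply Lemma 3, let $n\to\infty$ by monotone convergence, and use $\gamma-2-s\ge-1$. We obtain
$$
\tfrac12\mathcal E(t)+\nu\int_0^t\|w\|_H^2\le C\int_0^t\Big(\|w\|_{E_s}\|w\|_H^2+\|\bar\theta\|_{E_{1/2}}\|w\|_H\|w\|_{H^{-s}}\Big).
$$
By continuity, $C\|w\|_{E_s}\le\nu/2$ on some interval $[0,T']$ with $T'>0$.

Interpolation gives $\|w\|_{H^{-s}}\le\|w\|_H^{1-2\beta}\mathcal E^\beta$. By Young's inequality,
$$
C\|\bar\theta\|_{E_{1/2}}\|w\|_H\|w\|_{H^{-s}}\le\tfrac\nu2\|w\|_H^2+C'\|\bar\theta\|_{E_{1/2}}^{1/\beta}\,\mathcal E .
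$$
Thus $\mathcal E(t)\le2C'\int_0^t\|\bar\theta\|_{E_{1/2}}^{1/\beta}\mathcal E$ on $[0,T']$. Gronwall's lemma gives $w=0$ there.

Now take two solutions with the same datum, and let $t_*$ be the supremum of the times up to which they agree. If both exist beyond $t_*$, continuity gives them the same value in $E_s$ at $t_*$. Repeating the argument from $t_*$ gives a contradiction. ∎

## 5. Proof of Theorem 1(c)

We show that, at frequency $\lambda$ and time scale $\lambda^{-\sigma}$, the noise is too large to be balanced by the other terms.

Fix a nonzero real $\phi\in C_c^\infty(-1,1)$. Fix a nondegenerate compact interval $J_0$ with rational endpoints in the interior of the time domain. For large $j$ and $\lambda=2^j$ put
$$
\phi_j(t)=\lambda^\sigma\phi(\lambda^\sigma t),\qquad\zeta_j=\phi_j*_t\Delta_j\Lambda^\alpha\partial_tB .
$$
On $J_0\times\mathbb T^2$, $\zeta_j$ is a centred Gaussian field of constant variance
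$$
v_j^2=\|\phi_j\|_{L^2}^2\sum_k\varphi(k/\lambda)^2|k|^{2\alpha}\simeq\lambda^{\sigma+2\alpha+2}.
$$
Since $\alpha\ge\alpha_c$, we have $v_j\gtrsim\lambda^{\sigma+1/2}$.

Let $Z_j=(|J_0|v_j)^{-1}\|\zeta_j\|_{L^1(J_0\times\mathbb T^2)}$. Then $\mathbb EZ_j=\sqrt{2/\pi}$ and $\mathbb EZ_j^2\le1$. By Cauchy–Schwarz,
$$\mathbb P(Z_j\ge1/3)\ge\big(\sqrt{2/\pi}-1/3\big)^2>0.$$
The $Z_j$ with even $j$ involve disjoint sets of Fourier modes, so they are independent. By the second Borel–Cantelli lemma, almost surely and simultaneously for all such $J_0$,
$$
\limsup_{j\to\infty}\lambda^{-\sigma-1/2}\|\zeta_j\|_{L^1(J_0\times\mathbb T^2)}>0.\tag{21}
$$

Fix such a realisation. Suppose $\theta\in L^2(J;H)$ solves (1) on an open interval $J$, which we may assume bounded. Choose $J_0\subset J$. By Lemma 3, $R=\mathcal R(\theta,\theta)\in L^1(J\times\mathbb T^2)$. For large $j$, the equation gives on $J_0$
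$$
\zeta_j=\phi_j'*_t\Delta_j\theta+\nu\,\phi_j*_t\Lambda^\gamma\Delta_j\theta+\phi_j*_t\mathcal D\Delta_jR .
$$
Young's and Bernstein's inequalities, with $\nu\lambda^\gamma\lesssim\lambda^\sigma$, yield
$$
\|\zeta_j\|_{L^1(J_0\times\mathbb T^2)}\lesssim\lambda^{\sigma+1/2}\|\Delta_j\theta\|_{L^2(J;H)}+\lambda^2\|\Delta_jR\|_{L^1(J\times\mathbb T^2)} .
$$
Both norms on the right tend to zero. Indeed, the $\Delta_j$ are uniformly bounded on both spaces, and functions with finitely many spatial modes are dense in both.

Since $\sigma+1/2\ge2$, the right side is $o(\lambda^{\sigma+1/2})$. This contradicts (21). ∎

## 6. Proof of Theorem 2

We repeat Section 3 with a weaker norm for the error. Fix $\rho>\max\{3,\gamma,2\alpha+1\}$ and put $L=\rho+3$. Let $Y_L$ be the space of mean-zero distributions with finite norm
$$\|f\|_{Y_L}=\sum_{k\neq0}|k|^{-L}|f_k|.$$
It is a separable Banach space in which trigonometric polynomials are dense. Cauchy–Schwarz and (3) give
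$$
\|f\|_{Y_L}\lesssim\|f\|_{H^{-\rho-1}}\le\|f\|_{H^{-2}},\qquad\|N(f,g)\|_{Y_L}\le[f,g]_L\lesssim\|f\|_H\|g\|_H.\tag{22}
$$

The following lemma replaces Lemma 4. Its waves are large in $H$, but their large parts interact resonantly only at frequency zero, where $m$ vanishes.

**Lemma 8.** *There is an absolute constant $C_0$ such that, for every mean-zero trigonometric polynomial $f$ and every $\delta>0$, some wave satisfies*
$$
\limsup_{\lambda\to\infty}\|N(W_\lambda)+f\|_{Y_L}<\delta,\qquad\limsup_{\lambda\to\infty}\,[W_\lambda,W_\lambda]_L\le C_0\|f\|_{Y_L}.
$$

*Proof.* We may assume $f\ne0$. Define $R$ by $R_k=-\Gamma(k)f_k$ and $R_0=0$. Write $R=\sum r_\xi Q(\xi)$ over $\xi\in\{(5,0),(3,4)\}$. The $r_\xi$ are real mean-zero trigonometric polynomials with $|(r_\xi)_k|\lesssim|k|^{-2}|f_k|$.

For these two directions and a large constant $D$, take
$$a_\xi=D+\frac{r_\xi}{2D}.$$
Take $a_\xi=0$ for the other two. Since $\mathcal D$ annihilates constants, $\mathcal D\sum a_\xi^2Q(\xi)=-f+O(D^{-2})$. The first claim follows from (9) and (22).

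For the second, fix $D$ and let $\lambda\to\infty$. The non-resonant pairs contribute $O(\lambda^{1-L})$. By (8), the resonant pairs contribute in the limit
$$
\sum_\xi\ \sum_{k=p'+q'\ne0}|k|^{-L}\,|k\cdot Q(\xi)k|\,|(a_\xi)_{p'}|\,|(a_\xi)_{q'}|.
$$
The term $p'=q'=0$ is absent. The terms with exactly one of $p',q'$ equal to zero sum to at most $C\sum_{\xi,k}|k|^{2-L}|(r_\xi)_k|\lesssim\|f\|_{Y_L}$. The remaining terms are $O(D^{-2})$. Take $D$ large. ∎

**The iteration step.** Define subsolutions as in §3.1, with $Y_L$ in place of $Y$. In particular, each subsolution still lies in $L^2(\mu;H)$. Put
$$
\mathsf T(\theta)=\big(|p+q|^{-L}m(p,q)\theta_p\theta_q\big)_{p+q\ne0},\qquad\text{so that}\qquad\|\mathsf T(\theta)\|_{\ell^1}=[\theta,\theta]_L .
$$
We claim that Proposition 6 holds with no condition on $\sigma$, with $Y_L$ in place of $Y$, and with (12) replaced by
$$
\|\mathsf T(\theta')-\mathsf T(\theta)\|_{L^1(\mu;\ell^1)}\le C_1\|F\|_{L^1(\mu;Y_L)}+\varepsilon.\tag{23}
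$$

Steps 1 and 2 are unchanged. In Step 3, use Lemma 8 and any $\kappa\in(0,2s-1)$. The second bound in (14) now holds with $[W_\lambda[f],W_\lambda[f]]_L$ on the left. The summation that gave (16) therefore gives
$$
\int\sum_ig_i^2\,[W_i,W_i]_L\,d\mu\lesssim\|F\|_{L^1(\mu;Y_L)}+\eta.\tag{24}
$$

By (22), the estimate of the first line of (15) and the first two bounds in (17) are unchanged. The third bound in (17) becomes $O(\lambda^{-(1+\kappa)/2})$, because $\|\Lambda^\gamma W_i\|_{Y_L}\lesssim\|W_i\|_{H^{-1}}$. The limit (18) still holds, since its proof used only $\sup_i\|W_i\|_H=O(1)$. That bound also gives $\theta'\in L^2(\mu;H)$. This proves (11).

For (23), expand the products:
$$
\begin{aligned}
\|\mathsf T(\theta')-\mathsf T(\theta)\|_{\ell^1}\le{}&2[\theta,c]_L+[c,c]_L\\
&+2[\theta+c,w]_L+\sum_{i\ne j}|g_ig_j|\,[W_i,W_j]_L\\
&+\sum_ig_i^2\,[W_i,W_i]_L .
\end{aligned}
$$
By (13) and (22), the first line has $\mu$-integral $\lesssim\eta(1+\|\theta\|_{L^2(\mu;H)})$. By (18) and (22), the integral of the second tends to zero. The third is controlled by (24). This proves the claim.

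**The limit.** Iterate with $\varepsilon=4^{-n}$, starting from a subsolution $\bar\theta$. The iterates converge in $E_s$, uniformly in time, to an admissible $\theta$ with $\sup_t\|\theta-\bar\theta\|_{E_s}\le1$.

By (23), $\mathsf T(\theta^{(n)})$ is Cauchy in $L^1(\mu;\ell^1)$. Each Fourier coefficient converges, so the limit is $\mathsf T(\theta)$. Consequently $[\theta,\theta]_L\in L^1(\mu)$ and $N(\theta^{(n)})\to N(\theta)$ in $L^1(\mu;Y_L)$. As in Corollary 7, $\theta$ satisfies (4). So it is an absolutely convergent solution.

**The initial subsolution.** Use the construction of §3.3 with $\mathcal A=\nu\Lambda^\gamma+\Lambda^\rho$. Lemma 5 applies by the choice of $\rho$. In (19), the term $\Lambda^{3/2}z$ becomes $\Lambda^\rho z$. By (22),
$$
\|\Lambda^\rho z\|_{Y_L}+\|\Lambda^\gamma y\|_{Y_L}\lesssim\|z\|_H+\|y\|_H .
$$
The other terms are estimated as before. So we obtain a subsolution for every $A>0$.

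Section 3.4 used only admissibility and the bound $\sup_t\|\theta^A-\bar\theta\|_{E_s}\le1$. It therefore gives (P1) and (P2). ∎
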